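\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[block]{\large\bfseries\filcenter}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.5em}{}[.]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\dd}{\mathbf{d}}
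\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\Tr}{Tr}

\title{\bfseries Radial Schur multipliers\\ on hyperbolic graphs and cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $1<p<\infty$ and $p_\ast=\max\{p,\frac{p}{p-1}\}$. We prove that radial symbols $M(x,y)=m(d(x,y))$ on a tree $X$ satisfy
\[
\big\| S_M \colon S_p(X)\to S_p(X)\big\|_\cb \lesssim p_\ast\, \big\| T_m\colon L_p(\TT)\to L_p(\TT)\big\|_\cb .
\]
This was conjectured by Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang, who obtained the constant $p_\ast^2$. We prove the same inequality on every uniformly fine hyperbolic graph, and thus for every word metric on a hyperbolic group. On each nonelementary hyperbolic group the order $p_\ast$ is optimal, and the supremum of the cb-norms of the ball multipliers has exact order $p_\ast^2$. With a larger power of $p_\ast$, the inequality also holds on all finite-dimensional CAT(0) cube complexes.
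\end{abstract}

\section*{Introduction}

Let $X$ be a connected graph with path metric $d$. A function $m\colon\ZZ\to\CC$ determines a Fourier multiplier $T_m(z^n)=m(n)z^n$ on the torus and a radial Schur multiplier
\[
S_M(A)=\Big[m(d(x,y))\,A_{x,y}\Big]_{x,y\in X}
\]
on the Schatten class $S_p(X)$. Put $p_\ast=\max\{p,\frac p{p-1}\}$. Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang \cite[Theorem A]{GPPW26} discovered that $\|S_M\|_\cb\lesssim p_\ast^2\|T_m\|_\cb$ when $X$ is a tree and $1<p<\infty$, and used this to disprove Fourier-Schur transference. They conjectured that the constant can be taken of order $p_\ast$ \cite[Remark 1.3]{GPPW26}. Arhancet \cite{Ar26} has since found the optimal order for positive definite even symbols. For general symbols, we know of no earlier bound better than $p_\ast^2$. Our main result proves the conjecture, on a class of graphs much larger than trees.

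Write $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$ for the Gromov product. Given an integer $\delta\ge1$, the graph $X$ is \emph{$\delta$-hyperbolic} if, for all geodesics $[o,x]$ and $[o,y]$, vertices $u\in[o,x]$ and $v\in[o,y]$ with $d(o,u)=d(o,v)\le(x|y)_o$ satisfy $d(u,v)\le\delta$. It is \emph{uniformly fine} if there is $f\colon\NN\to\NN_0$ such that each edge lies in at most $f(n)$ simple cycles of length at most $n$. Trees of any degree have both properties. So do hyperbolic graphs of bounded degree and the coned-off Cayley graphs of relatively hyperbolic groups \cite{Bo12}.

\begin{ltheorem}\label{ThmA}
Let $X$ be a uniformly fine hyperbolic graph, $m\colon\ZZ\to\CC$ and $M(x,y)=m(d(x,y))$. For every $1<p<\infty$,
\[
\big\| S_M \colon S_p(X)\to S_p(X)\big\|_\cb \le C\,p_\ast\, \big\| T_m\colon L_p(\TT)\to L_p(\TT)\big\|_\cb ,
\]
where $C$ depends only on $\delta$ and $f$. In particular, $C$ is an absolute constant for trees.
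\end{ltheorem}

If $m$ is even and $X$ has infinite diameter, restriction to geodesics gives $\|T_m\|_\cb\le\|S_M\|_\cb$, as in \cite{GPPW26}. Thus all infinite hyperbolic groups, with any finite generating sets, have the same completely $S_p$-bounded radial multipliers as $\ZZ$. Hyperbolicity alone would not be enough, see Remark \ref{RemFine}. We now describe the method and the two other results of the paper.

\textbf{A. Hyperbolic graphs and conditioned square functions.}
At $p=\infty$, radial multipliers on homogeneous trees are described by trace class Hankel matrices \cite{HSS10}. Building on Ozawa's work \cite{Oz08}, Mei/de la Salle \cite{MS17} showed that a condition of that kind is sufficient on hyperbolic graphs of bounded degree. These conditions exclude the phases $z^n$ with $z\in\TT\setminus\{\pm1\}$. Since $m$ need not be even in Theorem \ref{ThmA}, we may take $m(n)=z^n$ and get
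\begin{equation}\tag{Ph}\label{Phases}
\sup_{z\in\TT}\Big\|\big[z^{d(x,y)}A_{x,y}\big]_{x,y}\Big\|_p\le C\,p_\ast\,\|A\|_p .
\end{equation}
For trees, \eqref{Phases} is the key inequality of \cite{GPPW26}. It is derived there from the observation that the level sets of the Gromov product are the supports of noncommutative martingale differences, and this is also our starting point. Their bound $p_\ast^2$ comes from using \eqref{Phases} twice. We work with $p\le2$ and let $T_m$ act on conditioned square functions instead. Passing to square functions costs a factor $p_\ast$, by a theorem of Randrianantoanina, while the way back costs only a constant.

On a hyperbolic graph, the level sets of the Gromov product need not come from a filtration. We distribute them among boundedly many filtrations, but the exact value of $d(x,y)$ then depends on finer data than these filtrations record. Proposition \ref{PropRefine} shows that such data can be added to the square function at a cost that stays bounded as $p\to1$.

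\textbf{B. Optimal constants and ball multipliers.}
Let $\Lambda_p(X)$ be the least constant such that $\|S_M\|_\cb\le\Lambda_p(X)\|T_m\|_\cb$ for all even $m$. Products of graphs carry the sum of the metrics of their factors.

\begin{ltheorem}\label{ThmB}
Let $\Gamma,\Gamma_1,\dots,\Gamma_N$ be Cayley graphs of nonelementary hyperbolic groups for finite generating sets. The following hold for $1<p<\infty$, with constants independent of $p$.
\begin{enumerate}[label={\rm\textbf{(\roman*)}}]
\item \textbf{Optimality.} We have $(p_\ast-1)^N\le\Lambda_p(\Gamma_1\times\dots\times\Gamma_N)\lesssim p_\ast^N$.
\item \textbf{Balls.} The symbols $M_R(x,y)=\mathbf 1_{d(x,y)\le R}$ satisfy
\[
\sup_{R>0}\big\|S_{M_R}\colon S_p(\Gamma)\to S_p(\Gamma)\big\|_\cb\simeq p_\ast^2 .
\]
\end{enumerate}
\end{ltheorem}

Our lower bound in (i) uses positive definite symbols, so for a single tree its order is already in \cite{Ar26}. For balls in free groups, the earlier estimate was $p_\ast^3$ \cite[Theorem B1]{GPPW26}.

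\textbf{C. Cube complexes.}
The theory at $p=\infty$ has also been extended from trees to finite-dimensional CAT(0) cube complexes, by Mizuta \cite{Mi08}, Guentner/Higson \cite{GH10} and Vergara \cite{Ve18}. Some of these complexes embed isometrically in no finite product of trees \cite{CH13}, so iterating Theorem \ref{ThmA} does not reach them. We use on-line chain partitions of ordered sets in place of an embedding.

\begin{ltheorem}\label{ThmC}
Let $X$ be the $1$-skeleton of a CAT(0) cube complex of dimension $N\ge1$, $m\colon\ZZ\to\CC$ and $M(x,y)=m(d(x,y))$. For every $1<p<\infty$,
\[
\big\| S_M \colon S_p(X)\to S_p(X)\big\|_\cb \le C_N\,p_\ast^{4N-2}\, \big\| T_m\colon L_p(\TT)\to L_p(\TT)\big\|_\cb .
\]
\end{ltheorem}

No local finiteness is assumed. The theorem covers the standard word metrics of finitely generated right-angled Artin groups and, by \cite{NiR03}, of finitely generated Coxeter groups. Here we do not obtain the optimal power of $p_\ast$, see Section \ref{SectProblems}.

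\section{Martingales on nested partitions}\label{SectMart}

\subsection{Transference from the torus}
The norm $\|T_m\|_\cb$ is that of $T_m\otimes\mathrm{id}$ on $L_p(\TT;S_p)$. The cb-norm of a Schur multiplier is the supremum of its norms on finitely supported matrices with matrix entries. Fix $m\colon\ZZ\to\CC$. For a set $Z$ and a kernel $\kappa\colon Z\times Z\to\ZZ$, let $\mu_p(\kappa)$ be the supremum of the norms on $S_p$ of the Schur multipliers with symbols
\begin{equation}\label{EqMu}
\Big[m\big(\kappa(z_i,w_j)+a_i+b_j\big)\Big]_{i\in I,\,j\in J}.
\end{equation}
Here $I,J$ are finite, $a_i,b_j\in\ZZ$, and the points $z_i,w_j\in Z$ may be repeated. Repetitions account for matrix entries, so $\|S_{m\circ\kappa}\|_\cb\le\mu_p(\kappa)$. The quantity $\mu_p(\kappa)$ does not change if $\kappa$ is transposed or $p$ is replaced by its conjugate $p'$. Moreover,
\begin{equation}\label{EqToeplitz}
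\mu_p(0)\le\big\|T_m\colon L_p(\TT)\to L_p(\TT)\big\|_\cb .
\end{equation}
To see this, apply $T_m\otimes\mathrm{id}$ to the polynomial $z\mapsto[z^{a_i+b_j}A_{i,j}]$. This polynomial and its image have constant $S_p$-norms, equal to those of $A$ and $[m(a_i+b_j)A_{i,j}]$.

\subsection{Square functions}
Let $Y$ be a finite set and consider $Y\times Y$ matrices with entries in a fixed matrix algebra. For $G\subset Y$, let $P_G$ be the associated diagonal projection. A \emph{tower} $\G$ is a sequence of partitions $\G_0=\{Y\},\G_1,\dots,\G_r$ of $Y$, each refining the preceding one. It defines conditional expectations and martingale differences
\[
\EE_l(A)=\sum_{G\in\G_l}P_GAP_G,\qquad \dd_l=\EE_{l-1}-\EE_l\quad(1\le l\le r).
\]
Thus $\dd_l$ keeps the entries in the set $\Omega_l$ of pairs which share a cell of $\G_{l-1}$ but not of $\G_l$. The conditioned column square function is
\[
s(A)=\Big(\sum_l\EE_l|\dd_lA|^2\Big)^{\frac12}.
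\]
We use two known inequalities, valid with absolute constants whenever $\EE_rA=0$. For $2\le p<\infty$, the Burkholder-Gundy inequality of \cite{PX97}, with the constants of \cite{JX05,Ra05}, reads
\begin{equation}\label{EqBG}
\frac1p\|A\|_p\lesssim\max\Big\{\Big\|\Big(\sum_l|\dd_lA|^2\Big)^{\frac12}\Big\|_p,\ \Big\|\Big(\sum_l|\dd_lA^*|^2\Big)^{\frac12}\Big\|_p\Big\}\lesssim p\,\|A\|_p .
\end{equation}
For $1<p\le2$, the Burkholder inequality of \cite{JX03}, with the constant of \cite[Theorem 4.1]{Ra07}, provides a decomposition $A=A^{\rm c}+A^{\rm r}+A^{\rm d}$ in the kernel of $\EE_r$ such that
\begin{equation}\label{EqBurk}
\|s(A^{\rm c})\|_p+\|s((A^{\rm r})^*)\|_p+\Big(\sum_l\|\dd_lA^{\rm d}\|_p^p\Big)^{\frac1p}\lesssim p_\ast\|A\|_p .
\end{equation}

A second tower $\Hh_0,\dots,\Hh_r$ is a \emph{$K$-refinement} of $\G$ if each cell of $\G_l$ is a union of at most $K$ cells of $\Hh_l$. Write $\widetilde\EE_l$ for its conditional expectations and set
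\[
\widetilde s(A)=\Big(\sum_l\widetilde\EE_l|\dd_lA|^2\Big)^{\frac12},
\]
where the differences $\dd_l$ are still those of $\G$.

\begin{proposition}\label{PropRefine}
Let $\Hh$ be a $K$-refinement of $\G$. If $1\le p\le2$ and $\EE_rA=0$, then
\[
\frac1{\sqrt2}\|A\|_p\le\|\widetilde s(A)\|_p\le\sqrt{2K}\,\|s(A)\|_p .
\]
\end{proposition}

The first inequality follows the usual proof of the Fefferman inequality, as in \cite{PX97,JX03}. For the second we use weights as in \cite{BCPY10}. The point is to refine the increments of the $p$-th power of the square function, which preserves its trace.

\begin{proof}
Put $\beta=\frac2p-1\in[0,1]$. Given positive matrices $\sigma_1,\dots,\sigma_r$ and $\varepsilon>0$, let
\[
V_l=\Big(\varepsilon+\sum_{j\ge l}\sigma_j\Big)^{\frac p2}\qquad(1\le l\le r).
\]
Both $V_l$ and $V_l^\beta$ decrease with $l$, by operator monotonicity. Concavity of $\Sigma\mapsto\Tr\Sigma^{p/2}$ gives $\frac p2\Tr(\sigma\Sigma^{p/2-1})\le\Tr\Sigma^{p/2}-\Tr(\Sigma-\sigma)^{p/2}$ for $0\le\sigma\le\Sigma$ with $\Sigma$ invertible. Telescoping, we get
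\begin{equation}\label{EqWeights}
\sum_l\Tr\big(\sigma_lV_l^{-\beta}\big)\le2\Tr V_1 .
\end{equation}

For the first inequality take $\sigma_l=\widetilde\EE_l|\dd_lA|^2$, so that $V_l$ is block diagonal for $\Hh_l$. If $\|\Phi\|_{p'}\le1$, the Cauchy-Schwarz inequality gives
\[
|\Tr(\Phi^*A)|^2\le\Big(\sum_l\Tr\big(|\dd_lA|^2V_l^{-\beta}\big)\Big)\Big(\sum_l\Tr\big(|\dd_l\Phi|^2V_l^{\beta}\big)\Big).
\]
The first factor is at most $2\Tr V_1$ by \eqref{EqWeights}. Write $V_l^\beta=\sum_{j\ge l}W_j$, where $W_j\ge0$ is block diagonal for $\Hh_j$. If $H\in\Hh_j$ and $l\le j$, then $(\dd_l\Phi)P_H=P_{G_{l-1}\setminus G_l}\Phi P_H$, where $G_l$ is the cell of $\G_l$ containing $H$. The sets $G_{l-1}\setminus G_l$ are disjoint, so $\sum_{l\le j}\widetilde\EE_j|\dd_l\Phi|^2\le\widetilde\EE_j|\Phi|^2$. Hence the second factor is at most
\[
\sum_j\Tr\big(|\Phi|^2W_j\big)=\Tr\big(|\Phi|^2V_1^\beta\big)\le(\Tr V_1)^\beta ,
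\]
by H\"older's inequality with $\frac2{p'}+\beta=1$. Thus $\|A\|_p\le\sqrt2(\Tr V_1)^{1/p}$, and we let $\varepsilon\to0$.

For the second inequality take $\sigma_l=\EE_l|\dd_lA|^2$. Write $V_l=\sum_{j\ge l}U_j$, where $U_j\ge0$ is block diagonal for $\G_j$, and define
\[
\widetilde V_l=\sum_{j\ge l}\widetilde\EE_j(U_j).
\]
These matrices decrease with $l$, each $\widetilde V_l$ is block diagonal for $\Hh_l$, and $\Tr\widetilde V_1=\Tr V_1$. A positive $K\times K$ block matrix is dominated by $K$ times its block diagonal, so $V_l\le K\widetilde V_l$. By operator monotonicity, $\widetilde V_1^{-\beta}\le\widetilde V_l^{-\beta}\le KV_l^{-\beta}$. As $\widetilde s(A)^2=\sum_l\widetilde\EE_l\sigma_l$, we obtain from \eqref{EqWeights} that
\[
\Tr\big(\widetilde s(A)^2\,\widetilde V_1^{-\beta}\big)\le\sum_l\Tr\big(\widetilde\EE_l(\sigma_l)\widetilde V_l^{-\beta}\big)=\sum_l\Tr\big(\sigma_l\widetilde V_l^{-\beta}\big)\le2K\Tr V_1 .
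\]
Finally, since $\frac1p=\frac12+\frac\beta2$,
\[
\|\widetilde s(A)\|_p\le\big\|\widetilde s(A)\widetilde V_1^{-\beta/2}\big\|_2\,\big\|\widetilde V_1^{\beta/2}\big\|_{2/\beta}\le\sqrt{2K}\,(\Tr V_1)^{\frac1p}.
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Radial Schur multipliers on hyperbolic graphs}\label{SectHyp}

\subsection{The geometry of spheres}
Let $X$ be as in Theorem \ref{ThmA}. Fix a root $o$ and call $|x|=d(o,x)$ the height of $x$. Give each $x\ne o$ a parent, chosen among its neighbors of height $|x|-1$, and let $x_k$ be the ancestor of $x$ of height $k\le|x|$. Let $X_k$ be the set of vertices of height $k$ and $X_{\ge k}$ the subgraph induced on those of height at least $k$. We denote by $\rho_k$ the path metric of $X_{\ge k}$, which may take the value $\infty$.

The \emph{$k$-type} of $y\in X_{\ge k}$ consists of the vertex $y_k$ and the function $w\mapsto d(y,w)-|y|$ on the ball $\{|w|\le k\}$. It determines the $j$-type for all $j\le k$. This is a variant of Cannon's types \cite{Ca84}.

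\begin{lemma}\label{LemGeom}
Let $R=9\delta$. There is a function $\nu\colon\NN\to\NN$, depending only on $\delta$ and $f$, with the following properties for all $k\ge0$.
\begin{enumerate}[label={\rm\textbf{(\roman*)}}]
\item If some geodesic of $X$ from $x$ to $y$ lies in $X_{\ge k}$, then $\rho_k(x_k,y_k)\le R$.
\item For $u\in X_k$, at most $\nu(n)$ vertices $v\in X_k$ satisfy $\rho_k(u,v)\le n$.
\item For $u\in X_k$, the vertices $y$ with $y_k=u$ have at most $(R+1)^{\nu(R)}$ different $k$-types.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Note that a path of length at most $\delta$ starting at height $k+\delta$ stays in $X_{\ge k}$. Put $t=(x|y)_o$. If $t\ge k+\delta$, then $d(x_{k+\delta},y_{k+\delta})\le\delta$ and so $\rho_k(x_k,y_k)\le3\delta$.

Suppose that $t<k+\delta$ and let $\gamma(s)$ be the vertex of the given geodesic at distance $s$ from $x$. Hyperbolicity at $x$ gives $d(\gamma(s),x_{|x|-s})\le\delta$ for integers $0\le s\le|x|-t$. The largest such $s$ shows that $k\le t+\delta+\frac12$. Put $j=\min\{|x|,k+\delta\}\ge t$ and $u=\gamma(|x|-j)$. Either $u=x_j$ or $j=k+\delta$, and in both cases $\rho_k(x_k,u)\le2\delta$. Define $j'$ and $v$ in the same way, starting from $y$. The part of $\gamma$ between $u$ and $v$ has length $j+j'-2t\le4\delta+1$. Hence $\rho_k(x_k,y_k)\le8\delta+1\le R$.

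(ii) Let $v\ne u$ be such a vertex and $j=\max\{0,k-n-\delta-1\}$. Then $j\le(u|v)_o$, so $u_j$ and $v_j$ are equal or joined by a path of length at most $\delta$ of height less than $k$. Therefore $u_{k-1}$ and $v_{k-1}$ are joined outside $X_{\ge k}$ by a simple path, possibly trivial, of length at most $2n+3\delta$. Add the edges $u_{k-1}u$ and $v_{k-1}v$ and a shortest path from $u$ to $v$ in $X_{\ge k}$. This gives a simple cycle of length at most $n'=3n+3\delta+2$ which contains $v$ and the edge $u_{k-1}u$. So $\nu(n)=1+n'f(n')$ works.

(iii) Let $|w|\le k$ and let $w'$ be the first vertex of height $k$ on a geodesic from $y$ to $w$. By (i), $\rho_k(u,w')\le R$. Therefore
\[
d(y,w)=\min\big\{d(y,w')+d(w',w)\colon w'\in X_k,\ \rho_k(u,w')\le R\big\}.
\]
There are at most $\nu(R)$ such $w'$, and for each of them $d(y,w')-|y|$ is an integer in $[-k,R-k]$.
\end{proof}

\subsection{A decomposition into towers}
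The next result replaces the filtration of \cite{GPPW26}. On a tree it holds with $K=1$, because the Gromov product is constant on each set $\Omega_l$ of that filtration. The device of coloring and merging sets at separated scales is familiar from embeddings into products of trees \cite{LS05,BDS07}. Those embeddings distort the metric, whereas we need its exact values.

\begin{proposition}\label{PropTowers}
There is $K=K(\delta,f)$ such that, for every finite $Y\subset X$, the off-diagonal part of $Y\times Y$ can be partitioned into at most $K$ sets $\chi$ with the following property. There are a tower $\G$ on $Y$, ending with the partition into singletons, and a $K$-refinement $\Hh$ of $\G$, such that each set $\chi_l=\chi\cap\Omega_l$ satisfies:
\begin{enumerate}[label={\rm\textbf{(\alph*)}}]
\item $\chi_l$ is a union of sets $H\times H'$ with $H,H'\in\Hh_l$.
\item $(x|y)_o$ is constant on $\chi_l\cap(H\times H')$ for all $H,H'\in\Hh_{l-1}$.
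\item The Schur multiplier with symbol $\mathbf 1_{\chi_l}$ has cb-norm at most $K$ on every $S_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $n>\max_{y\in Y}|y|$. Attach to each $y\in Y$ a new pendant path of length $n-|y|$ and replace $y$ by its tip. This changes neither $\delta$, nor $f$, nor the Gromov products of distinct points of $Y$. So we may assume that $Y\subset X_n$ and that $\rho_n(x,y)=\infty$ for $x\ne y$ in $Y$. For $x,y\in Y$, define
\[
g(x,y)=\max\big\{k\le n\colon\rho_j(x_j,y_j)\le R\ \text{ for all } j\le k\big\}.
\]
Then $g\ge0$, and $g(x,y)=n$ exactly when $x=y$.

By Lemma \ref{LemGeom}(ii), we can color each set $Y_k=\{y_k\colon y\in Y\}$ with $\nu(3R)$ colors so that distinct vertices of equal color are at $\rho_k$-distance greater than $3R$. Fix a color $c$ and a residue class modulo $2R+1$. Let $k_1<\dots<k_{r-1}$ be the members of that class in $[0,n-1]$, let $k_r=n$, and put
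\[
\chi=\bigcup_{l=1}^{r-1}\big\{(x,y)\colon g(x,y)=k_l\ \text{ and }\ y_{k_l}\text{ has color }c\big\}.
\]
These $(2R+1)\nu(3R)$ sets partition the off-diagonal pairs.

\emph{The tower $\G$.} Let $\G_r$ be the partition into singletons. We construct $\G_{r-1},\dots,\G_1$ so that
\begin{equation}\label{EqDiam}
\rho_{k_l}(x_{k_l},y_{k_l})\le4R\quad\text{whenever $x,y$ share a cell of }\G_l.
\end{equation}
Suppose that $1\le l<r$ and that $\G_{l+1}$ has this property. Then
\begin{equation}\label{EqSep}
g(x,y)>k_l\quad\text{whenever $x,y$ share a cell of }\G_{l+1}.
\end{equation}
This is clear for $x=y$. Otherwise $l+1<r$, so $k_{l+1}=k_l+2R+1$. A geodesic from $x_{k_{l+1}}$ to $y_{k_{l+1}}$ has length at most $4R$ and thus stays in $X_{\ge k_l+1}$. Now Lemma \ref{LemGeom}(i), applied at each height $j\le k_l+1$, proves \eqref{EqSep}.

For $w\in Y_{k_l}$ of color $c$, let $U_w=\{x\in Y\colon\rho_{k_l}(x_{k_l},w)\le R\}$. If a cell of $\G_{l+1}$ meets $U_w$ and $U_{w'}$, then $\rho_{k_l}(w,w')\le3R$ by \eqref{EqSep}, so $w=w'$. Form $\G_l$ by merging, for each $w$, the cells of $\G_{l+1}$ that meet $U_w$, and keeping the remaining cells. By \eqref{EqSep}, the points $x$ of the merged cell satisfy $\rho_{k_l}(x_{k_l},w)\le2R$, and \eqref{EqDiam} follows for both kinds of cells. We complete the tower with $\G_0=\{Y\}$.

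If $(x,y)\in\chi$ and $g(x,y)=k_l$, both points lie in $U_w$ for $w=y_{k_l}$. Hence they share a cell of $\G_l$, and by \eqref{EqSep} they do not share a cell of $\G_{l+1}$. This shows that $\chi_1=\emptyset$ and
\begin{equation}\label{EqChi}
\chi_{l+1}=\big\{(x,y)\colon g(x,y)=k_l\ \text{ and }\ y_{k_l}\text{ has color }c\big\}\qquad(1\le l<r).
\end{equation}

\emph{The refinement $\Hh$.} For $l\ge1$, obtain $\Hh_l$ by splitting the cells of $\G_l$ according to $k_l$-types. This defines a tower. By \eqref{EqDiam} and Lemma \ref{LemGeom}, each cell splits into at most $\nu(4R)(R+1)^{\nu(R)}$ pieces.

It remains to check (a)--(c) for the set \eqref{EqChi}. Write $k=k_l$. Membership in that set depends only on $x_{k+1}$ and $y_{k+1}$. Since $k+1\le k_{l+1}$, this gives (a). If $g(x,y)=k$, Lemma \ref{LemGeom}(i) shows that no geodesic from $x$ to $y$ lies in $X_{\ge k+1}$. Hence
\[
-2(x|y)_o=\min_{w\in X_k}\big(d(x,w)-|x|+d(y,w)-|y|\big).
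\]
The right side depends only on the $k$-types of $x$ and $y$, which gives (b).

Finally, $\mathbf 1_{g\ge j}$ is a function of $(x_j,y_j)$, and for each $x_j$ it is nonzero for at most $\nu(R)$ values of $y_j$. It is thus a sum of $\nu(R)$ symbols of the form $\mathbf 1_{\phi(x)=y_j}$, with $\phi$ a partially defined map. Such a symbol compresses a matrix to blocks with disjoint rows and disjoint columns, so it is completely contractive. The indicator of \eqref{EqChi} is $\mathbf 1_{g\ge k}-\mathbf 1_{g\ge k+1}$ times the indicator of a set of columns. This gives (c) with constant $2\nu(R)$.
\end{proof}

\subsection{The linear bound}
We prove Theorem \ref{ThmA} in a form that can be iterated. Given $\kappa\colon Z\times Z\to\ZZ$, let $d\oplus\kappa$ be the kernel $d(x,y)+\kappa(z,w)$ on $X\times Z$.

\begin{theorem}\label{ThmStable}
For every kernel $\kappa$ and $1<p<\infty$, we have $\mu_p(d\oplus\kappa)\le C(\delta,f)\,p_\ast\,\mu_p(\kappa)$.
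\end{theorem}

\begin{proof}
By duality we may assume that $1<p\le2$. Write $\mu=\mu_p(\kappa)$. Every symbol in the definition of $\mu_p(d\oplus\kappa)$ is a submatrix of one of the form
\[
\Big[m\big(d(x,y)+\kappa_{ij}\big)\Big]_{(x,i),(y,j)\in Y\times I},\qquad\kappa_{ij}=\kappa(z_i,w_j)+a_i+b_j,
\]
with $Y\subset X$ and $I$ finite. We let it act on $Y\times Y$ matrices with $I\times I$ entries. On the diagonal blocks $x=y$ its norm is at most $\mu$. So it suffices to fix a set $\chi$ from Proposition \ref{PropTowers} and to estimate the Schur multiplier $S$ with symbol $\mathbf 1_\chi(x,y)\,m(d(x,y)+\kappa_{ij})$ on matrices $A$ with $\EE_rA=0$. Decompose $A=A^{\rm c}+A^{\rm r}+A^{\rm d}$ as in \eqref{EqBurk}, for the tower $\G$ attached to $\chi$.

\emph{The column and row parts.} For a matrix $B$, let $\J(B)$ be the matrix obtained by stacking vertically the blocks $(\dd_lB)P_H$, for $1\le l\le r$ and $H\in\Hh_l$. Then $|\J(B)|=\widetilde s(B)$. The rows of $\J(B)$ are indexed by $(l,H,x,i)$, its columns by $(y,j)$, and an entry vanishes unless $y\in H$.

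By (a), the set $\{x\}\times H$ is either disjoint from $\chi_l$ or contained in it. In the first case the corresponding rows of $\J(SB)$ vanish. In the second case, (b) gives an integer $\alpha(l,H,x)$ with $d(x,y)=\alpha(l,H,x)+|y|$ for all $y\in H$. Thus $\J(SB)$ is obtained from $\J(B)$ by setting some rows to zero and multiplying the remaining entries by
\[
m\big(\kappa_{ij}+\alpha(l,H,x)+|y|\big).
\]
This is a symbol of the form \eqref{EqMu}, so $\|\widetilde s(SB)\|_p\le\mu\|\widetilde s(B)\|_p$. Proposition \ref{PropRefine} now yields
\[
\|SA^{\rm c}\|_p\le\sqrt2\,\|\widetilde s(SA^{\rm c})\|_p\le\sqrt2\,\mu\,\|\widetilde s(A^{\rm c})\|_p\le2\sqrt K\mu\,\|s(A^{\rm c})\|_p .
\]
Properties (a) and (b) and the value of $\mu$ are invariant under transposition. Hence we also have $\|SA^{\rm r}\|_p\le2\sqrt K\mu\,\|s((A^{\rm r})^*)\|_p$.

\emph{The diagonal part.} To compute $S(\dd_lA^{\rm d})$, first multiply by $\mathbf 1_{\chi_l}$, which costs a factor $K$ by (c). The result is block diagonal for $\G_{l-1}$, and each block splits into at most $K^2$ corners $H\times H'$ with $H,H'\in\Hh_{l-1}$. By (b), on each corner it remains to multiply by $m(\kappa_{ij}+|x|+|y|-t)$ for a fixed integer $t$. Therefore $\|S(\dd_lA^{\rm d})\|_p\le K^3\mu\|\dd_lA^{\rm d}\|_p$. The map $(B_l)\mapsto\sum_l\dd_lB_l$ has norm at most $2$ from $\ell_p(S_p)$ to $S_p$, by interpolation between $p=1$ and $p=2$. Consequently
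\[
\|SA^{\rm d}\|_p\le2K^3\mu\Big(\sum_l\|\dd_lA^{\rm d}\|_p^p\Big)^{\frac1p}.
\]
Adding the three estimates and using \eqref{EqBurk}, we get $\|SA\|_p\lesssim K^3p_\ast\,\mu\,\|A\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Take $\kappa=0$ in Theorem \ref{ThmStable} and apply \eqref{EqToeplitz}.
\end{proof}

\begin{remark}\label{RemFine}
Theorem \ref{ThmA} fails for general hyperbolic graphs when $p\ne2$. Join one new vertex to all vertices of the disjoint union of all finite bipartite graphs. The resulting graph has diameter $2$, so it is hyperbolic. For $m=\mathbf 1_{\{\pm1\}}$, the symbol $M$ contains every finite matrix of zeros and ones. It is unbounded on $S_p$, since the matrix units are not unconditional there.
\end{remark}

\section{Optimal constants and ball multipliers}\label{SectSharp}

\subsection{Trees at large scales}
The lower bounds are first proved on trees. They pass to groups by the following standard fact.

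\begin{lemma}\label{LemTrees}
Let $\Gamma$ be as in Theorem \ref{ThmB} and let $T$ be a finite tree. There is $C>0$ such that, for each $\lambda\in\NN$, some map $\phi_\lambda\colon T\to\Gamma$ satisfies $|d(\phi_\lambda u,\phi_\lambda v)-\lambda d_T(u,v)|\le C$ for all $u,v\in T$.
\end{lemma}

\begin{proof}
We add leaves one at a time. Suppose that $n$ vertices have been placed, and that the new leaf is adjacent to the one placed at $x$. The boundary of $\Gamma$ is infinite and $\Gamma$ is homogeneous. So there are $n+1$ geodesic rays from $x$ whose points $z_0,\dots,z_n$ at distance $\lambda$ from $x$ satisfy $(z_i|z_j)_x\le C_n$ for $i\ne j$, with $C_n$ independent of $x$ and $\lambda$. Hyperbolicity gives $(z_i|z_j)_x\ge\min\{(y|z_i)_x,(y|z_j)_x\}-C'$ for all $y$, with $C'=C'(\delta)$. Hence each $y$ satisfies $(y|z_i)_x>C_n+C'$ for at most one $i$. For some $i$ we thus have $0\le d(y,x)+\lambda-d(y,z_i)\le2(C_n+C')$ for all $n$ placed points $y$. We send the new leaf to that $z_i$.
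\end{proof}

For $\omega\in\ZZ_2^n$, let $k(\omega)$ be the position of its last nonzero coordinate, with $k(0)=0$. We identify $\ZZ_2^n$ with the leaves of the binary tree of depth $n$, so that their distances are $2k(\omega-\omega')$. The Fourier multiplier on $\{\pm1\}^n$ with symbol $\mathbf 1_{k(\omega)=k}$ is the $k$-th dyadic martingale difference $D_k$, where $D_0$ is the mean. We also recall from \cite{NR11} that, on a discrete abelian group, a Schur symbol $\psi(\gamma-\eta)$ and the Fourier symbol $\psi$ have equal cb-norms.

\begin{proof}[Proof of Theorem \ref{ThmB}{\rm(i)}]
The upper bound follows from $N$ applications of Theorem \ref{ThmStable} and \eqref{EqToeplitz}. For the lower bound, consider the even symbols $m_\lambda(t)=\cos(\frac{\pi t}{2\lambda})$, which have $\|T_{m_\lambda}\|_\cb=1$. Map the binary tree into each factor by Lemma \ref{LemTrees} and let $\lambda\to\infty$. On $N$-tuples of leaves, $m_\lambda\circ d$ converges to $\prod_{i}(-1)^{k(\omega_i-\omega_i')}$. Testing the corresponding Fourier multiplier on elementary tensors gives
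\[
\Lambda_p(\Gamma_1\times\dots\times\Gamma_N)\ge\Big\|\sum_{k=0}^n(-1)^kD_k\colon L_p(\{\pm1\}^n)\to L_p(\{\pm1\}^n)\Big\|^N .
\]
Every finite sequence of signs is a subsequence of the alternating one. By using functions that ignore some coordinates, we see that the supremum over $n$ of these norms is at least the unconditional constant of dyadic martingale differences in $L_p$. That constant equals $p_\ast-1$ by Burkholder's theorem \cite{Bu84}, see also \cite[Chapter 4]{HNVW16}.
\end{proof}

\subsection{Balls}
The two factors $p_\ast$ in the norm of the ball multipliers come from a martingale transform and a Riesz projection. We exhibit one function which detects both.

\begin{proof}[Proof of Theorem \ref{ThmB}{\rm(ii)}]
Let $b\ge1$ be the supremum in the statement. The symbol $\mathbf 1_{(-\infty,R]}$ defines a shifted Riesz projection, whose cb-norm is $O(p_\ast)$ \cite{GK70,NR11}. Theorem \ref{ThmA} gives $b\lesssim p_\ast^2$.

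For the converse we may assume that $p\le2$. Subdivide each edge of the binary tree of depth $n$ into $L$ edges, and attach two paths of length $J$ to each leaf $\omega$. For $0\le i,j\le J$, let $u(\omega,i)$ be the point of the first path at distance $i$ from $\omega$, and $v(\omega,j)$ the point of the second path at distance $J-j$ from $\omega$. Then
\[
d_T\big(u(\omega,i),v(\omega',j)\big)=J+2Lk(\omega-\omega')+i-j .
\]
Apply Lemma \ref{LemTrees} with $\lambda$ large and take $R=\lambda(J-\frac12)$. On the images of these points, $1-M_R$ is the indicator of $i-j\ge-2Lk(\omega-\omega')$. Let $J\to\infty$ and apply transference on $\ZZ_2^n\times\ZZ$. We find that
\[
U=\sum_{k=0}^nD_k\otimes Q_k
\]
has norm at most $2b$ on $L_p(\{\pm1\}^n\times\TT)$, where $Q_k$ projects onto the frequencies $\xi\ge-2Lk$.

Let $\varphi(\epsilon)=\prod_{k=1}^n(1+\epsilon_k)$ and let $F$ be the Fej\'er kernel with $\widehat F(\xi)=(1-\frac{|\xi|}{4Ln})_+$. The function $h=\varphi\otimes F$ has $\|h\|_1=1$ and $\|h\|_\infty=2^{n+2}Ln$. Hence $\|h\|_p\le(2^{n+2}Ln)^{1/p_\ast}$.

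Fix $\epsilon$ whose first negative coordinate is $\epsilon_k$, an event of probability $2^{-k}$. Then $D_k\varphi(\epsilon)=-2^{k-1}$ and $D_j\varphi(\epsilon)=0$ for $j>k$. So $Uh(\epsilon,\cdot)$ has spectrum in $[-2Lk,\infty)$, and its first $2L$ Fourier coefficients have modulus at least $2^{k-2}$. Hardy's inequality $\sum_{s\ge0}|\widehat G(s)|/(s+1)\le\pi\|G\|_1$ for analytic polynomials $G$ now gives
\[
\|Uh\|_p\ge\|Uh\|_1\ge\sum_{k=1}^n2^{-k}\,\frac{2^{k-2}\log(2L)}{\pi}=\frac{n\log(2L)}{4\pi}.
\]
With $n=\lceil p_\ast\rceil$ and $L=2^n$ we have $\|h\|_p\lesssim1$, and therefore $b\gtrsim p_\ast^2$.
\end{proof}

\section{Radial Schur multipliers on cube complexes}\label{SectCubes}

\subsection{Ordered sets of bounded width}
Let $(\Pp,\le)$ be a finite partially ordered set with a fixed linear extension $\sqsubseteq$. The words \emph{earlier} and \emph{later} refer to $\sqsubseteq$ and are strict, while \emph{below} and \emph{above} refer to $\le$. The \emph{width} of a subset is the largest size of an antichain in it.

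Kierstead \cite{Ki81} proved that ordered sets of bounded width can be partitioned on-line into boundedly many chains. We use this with Felsner's bound \cite{Fe97}. It provides, for every $y\subset\Pp$ of width at most $N$, a coloring of $y$ with $\binom{N+1}2$ colors such that
\begin{itemize}
\item each color class is a chain,
\item the color of $h$ in $y$ depends only on $\{e\in y\colon e\sqsubseteq h\}$.
\end{itemize}

We also need an auxiliary order, in the spirit of Kierstead's proof. On the set $\Pp'$ of pairs $(e,s)\in\Pp\times\Pp$ with $s$ earlier than $e$, put
\[
(e,s)\le(e',s')\iff s\sqsubseteq s'\ \text{ and }\ \big(e\le e'\ \text{ or }\ e\sqsubseteq s'\big).
\]
This relation is reflexive and transitive, and it implies $e\sqsubseteq e'$. So it is a partial order, with the lexicographic order as a linear extension. For a chain $D\subset\Pp$ and $e\in\Pp$, let $\iota_D(e)$ be the least element of $D$ that is earlier than $e$ and not below $e$, if there is one. For $x\subset\Pp$, set
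\[
x^D=\big\{(e,\iota_D(e))\colon e\in x,\ \iota_D(e)\text{ is defined}\big\}\subset\Pp'.
\]
The map $e\mapsto(e,\iota_D(e))$ is order preserving on its domain. Indeed, if $e\le e'$, the elements of $D$ earlier than $\iota_D(e)$ are below $e$ and hence below $e'$, so $\iota_D(e)\sqsubseteq\iota_D(e')$. In particular, the width of $x^D$ is at most that of $x$.

Call $(x,y)$ an \emph{$(a,b)$-pair} if $x\setminus y$ has width at most $a$, $y\setminus x$ has width at most $b$, and
\begin{equation}\label{EqLower}
e\in x\cup y,\quad e'\in x\cap y,\quad e\le e'\quad\Longrightarrow\quad e\in x\cap y .
\end{equation}

\begin{lemma}\label{LemPairs}
Let $(x,y)$ be an $(a,b)$-pair with $x\ne y$, and let $h$ be the earliest element of $x\triangle y$.
\begin{enumerate}[label={\rm\textbf{(\roman*)}}]
\item Suppose that $h\in x$ and put $x'=\{e\in x\colon h\not\le e\}$. Then $(x',y)$ is an $(a-1,b)$-pair and $x'\cap y=x\cap y$.
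\item Suppose that $h\in D$ for a chain $D\subset y$ and put $E=\{s\in D\colon s\le h\}$. Then $(x^E,y^D)$ is an $(a,b-1)$-pair in $\Pp'$, and $|x\cap y|-|x^E\cap y^D|$ depends only on $x$, $h$ and $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{EqLower}, no element of $x\cap y$ is above $h$. In case (i), this shows that the intersection is unchanged, so \eqref{EqLower} persists. The elements of $x'\setminus y$ are later than $h$ and not above it. Thus $h$ can be added to any antichain of $x'\setminus y$, which proves (i).

In case (ii), let $e\in x\cap y$. If $e$ is earlier than $h$, then $\iota_D(e)$ and $\iota_E(e)$ are equal or both undefined. If $e$ is later than $h$, they are defined and equal, because $h\not\le e$. Hence $x^E\cap y^D=(x\cap y)^E$. The difference of cardinalities counts the $e\in x$ earlier than $h$ for which $\iota_E(e)$ is undefined, so it depends only on $x$, $h$ and $E$. Moreover,
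\[
x^E\setminus y^D=(x\setminus y)^E\qquad\text{and}\qquad y^D\setminus x^E=(y\setminus x)^D .
\]
The first of these sets has width at most $a$. Note also that $h$ is not the first coordinate of any element of $x^E\cup y^D$, since $h\notin x$ and $\iota_D$ is undefined on $D$.

To check \eqref{EqLower}, let $(e,s)\in x^E\cup y^D$ be below $(e',s')\in x^E\cap y^D$. Either $e\le e'$, or $e\sqsubseteq s'\sqsubseteq h$ and then $e$ is earlier than $h$. In both cases $e\in x\cap y$, so $(e,s)\in x^E\cap y^D$.

Finally, let $(e_1,s_1),\dots,(e_n,s_n)$ be an antichain in $(y\setminus x)^D$. Then $e_1,\dots,e_n$ is an antichain in $y\setminus x$. Let $s$ be the largest of the elements $h,s_1,\dots,s_n$ of $D$. As $s$ is above $h$, it lies in $y\setminus x$. For each $t$ we have $s\not\le e_t$, because $s_t\le s$ and $s_t\not\le e_t$. We claim that $s$ is earlier than $e_t$. This is clear if $s=h$ or $s=s_t$. Otherwise $s=s_u$ for some $u\ne t$, and $e_t\sqsubseteq s_u$ would give $(e_t,s_t)\le(e_u,s_u)$, which is excluded. So $s,e_1,\dots,e_n$ is an antichain of size $n+1$ in $y\setminus x$, and $n\le b-1$.
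\end{proof}

\subsection{Induction on the widths}
Lemma \ref{LemPairs} lowers the widths only for those pairs whose first difference is $h$. We therefore have to keep track of supports, and we use \eqref{EqBG}, which involves no decomposition, in place of \eqref{EqBurk}.

\begin{proof}[Proof of Theorem \ref{ThmC}]
By duality and homogeneity, assume that $p\ge2$ and $\|T_m\|_\cb=1$. An \emph{$(a,b)$-configuration} consists of an ordered set $\Pp$ as above, finite families $(x_i)_{i\in I}$ and $(y_j)_{j\in J}$ of subsets of width at most $N$, integers $u_i$ and $v_j$, and a set $\Pi\subset I\times J$ such that $(x_i,y_j)$ is an $(a,b)$-pair for all $(i,j)\in\Pi$. Its multiplier $S$ is the Schur multiplier with symbol
\[
m\big(u_i+v_j-2|x_i\cap y_j|\big),
\]
acting on the scalar matrices in $S_p$ that are supported by $\Pi$. Let $\gamma(a,b)$ be the supremum of $\|S\|$ over all $(a,b)$-configurations.

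First we show that $\|S_M\|_\cb\le\gamma(N,N)$. We use the basic properties of hyperplanes from \cite{Sa95}. Fix a vertex $o$ and identify each vertex $x$ with the set of hyperplanes separating it from $o$, so that $d(x,y)=|x|+|y|-2|x\cap y|$. Order the hyperplanes by reverse inclusion of their halfspaces not containing $o$. Each set $x$ is closed downwards, so \eqref{EqLower} holds. Incomparable elements of $x$ cross, and at most $N$ hyperplanes cross pairwise, so $x$ has width at most $N$. Thus any two finite families of vertices, with repetitions, form an $(N,N)$-configuration with $\Pi=I\times J$.

If $a=0$, then $|x_i\cap y_j|=|x_i|$ on $\Pi$, so $\gamma(0,b)\le1$ by \eqref{EqToeplitz}. Likewise $\gamma(a,0)\le1$. We claim that for $a,b\ge1$
\begin{equation}\label{EqRec}
\gamma(a,b)\le1+C_N\,p^2\max\big\{\gamma(a-1,b),\gamma(a,b-1)\big\}.
\end{equation}
Starting from $(N,N)$, one of the indices vanishes after at most $2N-1$ steps. So \eqref{EqRec} implies the theorem.

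Fix an $(a,b)$-configuration and a matrix $A$ supported by $\Pi$, viewed as a corner of a square matrix over $Y=I\sqcup J$. Let $r=|\Pp|$. Let $\G_l$ group the indices in $Y$ whose sets have the same intersection with the $l$ earliest elements of $\Pp$. On the support of $\EE_rA$ we have $x_i=y_j$, so $\|S\EE_rA\|_p\le\|A\|_p$ by \eqref{EqToeplitz}.

Put $B=A-\EE_rA$ and stack the matrices $\dd_lB$ vertically. The resulting matrix $\widetilde B$ has rows indexed by $I\times\Pp$ and is supported by
\[
\widetilde\Pi=\big\{((i,h),j)\colon(i,j)\in\Pi,\ h\text{ is the earliest element of }x_i\triangle y_j\big\}.
\]
Its modulus is the column square function of $B$, so $\|\widetilde B\|_p\lesssim p\|A\|_p$ by \eqref{EqBG}. Discard the rows that do not meet $\widetilde\Pi$. If $((i,h),j)\in\widetilde\Pi$ and $h\notin x_i$, then
\[
\{e\in y_j\colon e\sqsubseteq h\}=\{e\in x_i\colon e\sqsubseteq h\}\cup\{h\}.
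\]
Hence the on-line coloring of $y_j$, up to and including $h$, is determined by the row $(i,h)$. This allows us to split the rows into $1+\binom{N+1}2$ classes.
\begin{itemize}
\item One class consists of the rows with $h\in x_i$. Attach the set $\{e\in x_i\colon h\not\le e\}$ to the row $(i,h)$ and keep the sets $y_j$. By Lemma \ref{LemPairs}(i), this is an $(a-1,b)$-configuration with the same symbol on $\widetilde\Pi$.
\item For each color $c$, one class consists of the rows with $h\notin x_i$ for which $h$ receives the color $c$. Let $D_j$ be the chain of color $c$ in $y_j$. On $\widetilde\Pi$, the chain $E=\{s\in D_j\colon s\le h\}$ depends only on $(i,h)$. Attach $x_i^E$ to the row $(i,h)$ and $y_j^{D_j}$ to the column $j$. By Lemma \ref{LemPairs}(ii), this is an $(a,b-1)$-configuration in $\Pp'$. It has the same symbol on $\widetilde\Pi$ once we adjust the integers attached to the rows.
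\end{itemize}
Summing over the classes, the column square function of $SB$ has norm at most
\[
\Big(1+\binom{N+1}2\Big)\max\big\{\gamma(a-1,b),\gamma(a,b-1)\big\}\,\|\widetilde B\|_p .
\]
Transposition exchanges $a$ and $b$ and shows that $\gamma$ is symmetric, so the row square function is estimated in the same way. A second application of \eqref{EqBG} gives \eqref{EqRec}.
\end{proof}

\section{Some open problems}\label{SectProblems}

\subsection{The exponent for cube complexes}
By Theorem \ref{ThmB}(i) for products of trees and by Theorem \ref{ThmC}, the best power of $p_\ast$ for complexes of dimension $N$ lies between $N$ and $4N-2$. It equals $1$ for $N=1$, by Theorem \ref{ThmA}. We have not been able to close the gap in general.

\begin{problem}
Does Theorem \ref{ThmC} hold with the constant $C_N\,p_\ast^N$?
\end{problem}

\subsection{Estimates uniform in the exponent}
The constant in Theorem \ref{ThmA} has the optimal order, but individual symbols may do better. At $p=\infty$, the Cayley graph $X_0$ of $\ZZ_3*\ZZ_3*\ZZ_3$ is extremal for radial multipliers among hyperbolic graphs of bounded degree \cite{MS17}. A positive answer to the next question would extend this to all $p$.

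\begin{problem}
Let $X$ be a hyperbolic graph of bounded degree. Is the cb-norm of each radial multiplier on $S_p(X)$ bounded by a constant times its cb-norm on $S_p(X_0)$, with a constant independent of the symbol and of $1\le p\le\infty$?
\end{problem}

\end{document}
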